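\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}

\title[Recursive freeness of small plane arrangements]
{A short proof of the classification of small free plane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe, Cuntz, Kawanoue and Nozawa proved that a free arrangement of at most 12 planes in $\bC^3$ is inductively free, with three exceptions which are recursively free, and that some free arrangement of 13 planes over $\bQ$ is not recursively free. We give a short proof of their theorem. The classification comes from counting the intersection points which are not joined to a point of maximal multiplicity, and from the fact that affine maps preserve centroids. It applies to any number of planes, provided that the middle exponent is at most 5. The example with 13 planes is treated by Saito's criterion and by comparing denominators of rational numbers.
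\end{abstract}

\maketitle

\section{Introduction}

Most known free arrangements are obtained from smaller or larger ones by Terao's addition-deletion theorem \cite{T}, and one would like to know how far this method reaches. We consider central arrangements in $\bC^3$, and regard them as line arrangements in $\bP^2_\bC$. Such an arrangement is {\it inductively free} if it can be built from the empty arrangement by adding one line at a time, so that every intermediate arrangement is free. It is {\it recursively free} if the same can be done when deletions are also allowed.

Cuntz and Hoge \cite{CH} found a free arrangement of 27 lines which is not recursively free. Abe, Cuntz, Kawanoue and Nozawa \cite[Theorem 1.1]{ACKN} then showed that the least possible number of lines is 13, and classified the free arrangements below this bound. The purpose of this paper is to give a simpler proof of their theorem, in the following slightly stronger form.

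\begin{thm}\label{Main}
{\rm(1)} Let $\cA$ be a free arrangement with $\exp(\cA)=(1,a,b)$, $a\leq b$. Assume that $a\leq5$, which is automatic if $|\cA|\leq12$. Then $\cA$ is recursively free. Moreover, $\cA$ is inductively free unless it is projectively equivalent to one of the following.
\begin{enumerate}
\item[(i)] The dual Hesse arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$. It has $9$ lines and $12$ triple points.
\item[(ii)] The pentagonal arrangement, formed by the sides and the diagonals of a regular pentagon and the line at infinity. It has $11$ lines and $10$ double, $5$ triple and $5$ quadruple points, at most $5$ of which lie on any one of its lines.
\item[(iii)] The monomial arrangement $(x^4-y^4)(y^4-z^4)(z^4-x^4)=0$ of the group $G(4,4,3)$. It has $12$ lines and $16$ triple and $3$ quadruple points.
\end{enumerate}
These three are free but not inductively free, and each is determined up to projective equivalence by the numerical data listed. They are realized over $\bQ[\sqrt{-3}]$, $\bQ[\sqrt5]$ and $\bQ[\sqrt{-1}]$ respectively. In particular, a free arrangement with $|\cA|\leq8$ or $|\cA|=10$ is inductively free.

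{\rm(2)} Let $R=\{3/7,\,-7/10,\,-10/3\}$. The arrangement of $13$ lines over $\bQ$ given by
$$xyz(x+y+z)\prod_{r\in R}(x-ry)(y-rz)(z-rx)=0$$
is free but not recursively free.
\end{thm}

As in \cite{ACKN}, we use a theorem of Abe \cite{A} to reduce (1) to arrangements with at most $a$ points on each line. In \cite{ACKN} the proof continues with six numerical candidates, whose lattices and realizations are worked out or excluded in turn. All free one-line extensions of (i) and (ii) are then determined up to symmetry. Here we look at the arrangement from a single point of maximal multiplicity. Only two or three intersection points are not joined to it, and they exhibit the arrangement as a grid crossed by a few lines. This gives (i) and (iii) at once, and (ii) after a little more work. An exchange of two lines replaces the determination of the extensions. For (2), coordinates adapted to the three quintuple points make both freeness and the absence of free extensions short to check.

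The classification can also be read off from the computer enumeration of matroids in \cite{BBJKL}; see \cite[\S3]{DKP} for the case of 11 lines, and \cite{AS} for enumerations with more lines. No computer calculation is used here.

The extension of (1) from $|\cA|\leq12$ to $a\leq5$ needs no extra argument; the case $a\leq4$ is in \cite{ACKN}. It gives another proof of a known case of Terao's problem.

\begin{cor}[\cite{FV}, \cite{A}]\label{Terao}
If $\cA$ is as in Theorem \ref{Main} {\rm(1)}, then every arrangement in $\bC^3$ with the same intersection lattice is free.
\end{cor}

\begin{rem}
The arrangement in (2) is not new. It has the lattice of the example found independently by Cuntz and by Nozawa \cite{AKN,ACKN}. The bound $m\leq a-1$ in Proposition \ref{Classify}, the recognition of (ii) from its five quadruple points, and the idea of adding one line and deleting another also appear in \cite{ACKN}; we prove what we need of them. The points not joined to a given point are studied from the algebraic side by Dimca \cite{D}. The passage from three pencils to a group in \S\ref{S9} is the classical one for nets (see \cite{Y}). For the description of derivations by syzygies in \S\ref{13free}, compare Marchesi and Vall\`es \cite{MV}.
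\end{rem}

The paper is arranged as follows. In \S\ref{prel} we recall three standard theorems and carry out the basic count. The exceptions are found in \S\ref{S9} and \S\ref{S11}, and Theorem \ref{Main} (1) is deduced in \S\ref{Add}. Theorem \ref{Main} (2) is proved in \S\ref{13}.

\section{Preliminaries}\label{prel}

\subsection{Standard facts}
Our general reference is \cite{OT}. Let $\cA$ be a set of $\ell\geq1$ lines in $\bP^2_\bC$, let $\alpha_H$ be an equation of $H\in\cA$, and put $S=\bC[x,y,z]$. The derivations $\theta$ of $S$ with $\theta(\alpha_H)\in S\alpha_H$ for all $H\in\cA$ form a graded $S$-module $D(\cA)$, which contains the Euler derivation $\theta_E$. The arrangement is {\it free} if this module is free. The degrees of a homogeneous basis are then its {\it exponents}.

The {\it multiplicity} $m_P$ of a point $P$ is the number of lines of $\cA$ through $P$. We call $P$ a {\it point of $\cA$} if $m_P\geq2$, and sums over $P$ run over these points. For any line $H$, let $n_H=n_{\cA,H}$ be the number of points at which $H$ meets the lines of $\cA\setminus\{H\}$. Clearly
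\begin{equation}\label{line}
\sum_{P\in H}(m_P-1)=\ell-1\qquad(H\in\cA).
\end{equation}
The characteristic polynomial of $\cA$ is $(t-1)\chi_0(\cA,t)$, where
$$\chi_0(\cA,t)=t^2-(\ell-1)(t+1)+\mu_\cA,\qquad \mu_\cA=\sum_P(m_P-1).$$
Adding a line $L$ increases $\mu_\cA$ by $n_L$, so
\begin{equation}\label{addchi}
\chi_0(\cA\cup\{L\},t)=\chi_0(\cA,t)-(t+1-n_L)\qquad(L\notin\cA).
\end{equation}
We say that $\cA$ has {\it type $(a,b)$} if $\chi_0(\cA,t)=(t-a)(t-b)$ with integers $0\leq a\leq b$. This means that $\ell=a+b+1$ and $\mu_\cA=ab+a+b$.

\begin{thm}[Saito \cite{S}]\label{saito}
If $D(\cA)$ contains three homogeneous $S$-independent derivations whose degrees add up to $\ell$, then they form a basis.
\end{thm}

\begin{thm}[Terao \cite{T2}]
A free arrangement with exponents $(1,a,b)$, $a\leq b$, has type $(a,b)$.
\end{thm}

\begin{thm}[Terao \cite{T}; Abe {\cite[Corollaries 1.2 and 1.5]{A}}]\label{ad}
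Let $\cA$ have type $(a,b)$, with $\ell\geq2$.

{\rm(1)} Let $H$ be any line, and let $\cB$ be obtained from $\cA$ by deleting $H$ if $H\in\cA$, and by adding it otherwise. Then $\cA$ and $\cB$ are both free if and only if $n_H\in\{a+1,b+1\}$.

{\rm(2)} If $\cA$ is free and $H\in\cA$, then $n_H\leq a+1$ or $n_H=b+1$.
\end{thm}

The statements in \cite{A} are affine: a line of $\cA$ other than $H$ is sent to infinity, which lowers $n_H$ by one. There (1) is phrased as the existence of a common root of the two polynomials $\chi_0$, which is equivalent by \eqref{addchi}.

\subsection{Points not joined to a given point}

\begin{defn}
Let $\cS$ be the set of arrangements $\cA$ with at least two lines which have type $(a,b)$ with $a\leq5$ and satisfy $n_H\leq a$ for all $H\in\cA$. Let $\cS_\ell$ consist of its members with $\ell$ lines.
\end{defn}

Freeness is not part of this definition. By Theorem \ref{ad}, a free arrangement with $\ell\geq2$ and $a\leq5$ lies in $\cS$ exactly when no line can be deleted from it without losing freeness.

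For a point $P$ of $\cA$, let $N(P)$ be the set of points $Q\neq P$ of $\cA$ such that the line $\overline{PQ}$ is not in $\cA$.

\begin{lem}\label{count}
Put $m=m_P$.

{\rm(1)} $\sum_{Q\in N(P)}(m_Q-1)=\chi_0(\cA,m-1)$.

{\rm(2)} A line $H\in\cA$ not through $P$ contains exactly $n_H-m$ points of $N(P)$.
\end{lem}

\begin{proof}
By \eqref{line}, the points other than $P$ on a line of $\cA$ through $P$ contribute $\ell-m$ to $\mu_\cA$. So the sum in (1) is $\mu_\cA-(m-1)-m(\ell-m)=\chi_0(\cA,m-1)$. For (2), the lines through $P$ meet $H$ in $m$ distinct points.
\end{proof}

\begin{prop}\label{Classify}
Let $\cA\in\cS$ have type $(a,b)$, and let $P$ be any point of maximal multiplicity $m$. Then $m=a-1$, no line of $\cA$ contains two points of $N(P)$, and one of the following holds.
\begin{enumerate}
\item[(I)] $(a,b)=(4,4)$ or $(5,6)$, so that $\ell=3m$, and $N(P)$ consists of two points of multiplicity $m$.
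\item[(II)] $(a,b)=(5,5)$, and the multiplicities of the points of $N(P)$ are $(4,2)$, $(3,3)$ or $(3,2,2)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $a\geq n_H\geq1$, whereas concurrent lines have $a=0$. So some line misses $P$, and $m\leq a$ by Lemma \ref{count} (2). If $m=a$, then $N(P)$ is empty, although $\chi_0(\cA,a-1)>0$. Hence $m\leq a-1$.

By \eqref{line}, $2a\leq a+b\leq a(m-1)$, so $m\geq3$. If $m=3$, then $a=b$ and all points are triple. In this case $3$ divides $\binom{2a+1}{2}$, which rules out $a=5$. Thus either $m=3$ and $a=b=4$, or $m=4$ and $a=5$.

In both cases $m=a-1$. By Lemma \ref{count}, each of the $b+2$ lines not through $P$ contains at most one point of $N(P)$, and
$$\sum_{Q\in N(P)}m_Q\leq b+2,\qquad \sum_{Q\in N(P)}(m_Q-1)=2(b+2-a).$$
Subtracting, we get $|N(P)|\leq2a-b-2$. If $a=b=4$, then at most two numbers $m_Q-1\leq2$ add up to $4$. If $a=5$, then $2(b-3)\leq3(8-b)$, so $b\leq6$. For $b=6$ at most two numbers $m_Q-1\leq3$ add up to $6$, and for $b=5$ at most three such numbers add up to $4$.
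\end{proof}

In particular $\cS=\cS_9\cup\cS_{11}\cup\cS_{12}$. Keep the notation of the proposition, and let $Q\in N(P)$. Since a line of $\cA$ through $Q$ contains no other point of $N(P)$, we have:
\begin{quote}
$(\ast)$\quad Every point of $\cA$ other than $Q$ which lies on a line of $\cA$ through $Q$ also lies on a line of $\cA$ through $P$.
\end{quote}

\begin{lem}\label{centroid}
Suppose that $Q\in N(P)$ has multiplicity $m$. Choose affine coordinates in which the lines through $P$ are $x=\xi$ $(\xi\in X)$ and those through $Q$ are $y=\eta$ $(\eta\in Y)$. Then every other line of $\cA$ is the graph of an affine function which maps $X$ onto $Y$. All these lines pass through one point, the centroid of the grid $X\times Y$.
\end{lem}

\begin{proof}
The line at infinity $\overline{PQ}$ is not in $\cA$, so any other line is $y=cx+d$ with $c\neq0$. By $(\ast)$, its points with $y\in Y$ have $x\in X$. As $|X|=|Y|$, the function $cx+d$ maps $X$ onto $Y$. It therefore maps the mean of $X$ to the mean of $Y$.
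\end{proof}

\section{The sets $\cS_9$ and $\cS_{12}$}\label{S9}

For $m=3,4$, let $\cM_m$ be the arrangement $(x^m-y^m)(y^m-z^m)(z^m-x^m)=0$. Each of its lines contains $m+1$ points, namely one coordinate point, of multiplicity $m$, and $m$ further triple points.

\begin{prop}\label{mono}
Up to projective equivalence, $\cM_3$ is the only member of $\cS_9$ and $\cM_4$ is the only member of $\cS_{12}$. Any arrangement with the numerical data of {\rm(i)} or {\rm(iii)} in Theorem \ref{Main} belongs to $\cS$.
\end{prop}

\begin{proof}
Let $\cA$ be as in case (I). Apply Lemma \ref{centroid}, and take the centroid as the origin. The $m$ lines outside the grid are $y=cx$ with $c$ in some set $C\subset\bC^*$, and $cX=Y$ for each $c\in C$. After scaling $x$ and $y$ we have $1\in X$ and $1\in C$. Then $Y=X$ and $C=C\cdot1\subset Y$, so $C=X=Y$ and $C\cdot C=C$. Thus $C$ is the group of $m$-th roots of unity, and $\cA=\cM_m$.

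Nine lines with 12 triple points have type $(4,4)$, and $n_H=4$ by \eqref{line}. Twelve lines with 16 triple and 3 quadruple points have type $(5,6)$. As $\ell-1=11$ is odd, each line contains a quadruple point by \eqref{line}. There are only 12 such incidences, so each line contains exactly one, and $n_H=5$.
\end{proof}

\section{The set $\cS_{11}$}\label{S11}

The points of the pentagonal arrangement are the five vertices, five triple points at infinity, five double points where two sides meet, and five double points where two diagonals meet. Each line contains five points. Any arrangement with the numerical data of (ii) has $\mu_\cA=35$, hence type $(5,5)$, and lies in $\cS_{11}$.

\begin{prop}\label{pen}
Every $\cA\in\cS_{11}$ is projectively equivalent to the pentagonal arrangement, and can be realized over $\bQ[\sqrt5]$.
\end{prop}

We prove this by going through case (II) for an arbitrary quadruple point $P$.

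\subsection{Absence of the multiplicities $(4,2)$}
Let $N(P)=\{Q,Q'\}$ with $m_Q=4$ and $m_{Q'}=2$. The three lines which miss $P$ and $Q$ are concurrent by Lemma \ref{centroid}. Two of them meet at $Q'$, so $m_{Q'}=3$, a contradiction.

\subsection{Absence of the multiplicities $(3,3)$}
Let $N(P)=\{Q,Q'\}$ with $m_Q=m_{Q'}=3$. Send $Q$ and $Q'$ to infinity, so that their lines form a $3\times3$ grid of vertical and horizontal lines, none of which contains $P$. By $(\ast)$, the nine grid points lie on the four lines through $P$. A line $K$ through $P$ with $k$ grid points has $5\geq n_K\geq1+(6-k)$, so $k\geq2$. Hence these four lines are exactly the lines joining $P$ to the grid points.

One of them contains three grid points. We take it to be $y=x$, so the grid is $X\times X$ for some $X$. The reflection $(x,y)\mapsto(y,x)$ fixes $P$ and preserves the grid. It therefore permutes the other three lines through $P$, and preserves one of them, which must have the form $x+y=\mathrm{const}$. So $P$ is not at infinity, and we translate it along the diagonal to the origin.

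Now $0\notin X$, and the line $x+y=0$ contains a grid point. After scaling, $X=\{1,-1,\kappa\}$. The slopes $\pm1$, $\pm\kappa$, $\pm\kappa^{-1}$ take only four values, so $\kappa^2=-1$. Thus all elements of $X$, and all slopes of lines through $P$, have absolute value $1$.

The eleventh line misses $P$, $Q$ and $Q'$, so it is $y=cx+d$ with $cd\neq0$. By $(\ast)$, it meets the vertical lines on lines through $P$. Hence $|c\xi+d|=|\xi|=1$ for all $\xi\in X$. Two circles in $\bC$ with the different centers $-d/c$ and $0$ would then have three common points, which is impossible.

\subsection{The quadruple points}
We now know that $N(P)$ has multiplicities $(3,2,2)$ for every quadruple point $P$. So any two quadruple points are joined by a line of $\cA$. Also, each of the seven lines missing $P$ contains a point of $N(P)$, and hence has five points.

Let $t_i$ be the number of points of multiplicity $i$. From $t_2+2t_3+3t_4=\mu_\cA=35$ and $t_2+3t_3+6t_4=\binom{11}{2}$ we get
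$$\sum_{H\in\cA}n_H=2t_2+3t_3+4t_4=50+t_4.$$
Suppose that some $H\in\cA$ has $n_H\leq4$. Then $H$ contains all quadruple points. By \eqref{line}, $n_H=4$ and $t_4\in\{2,3\}$. In particular $H$ is the only such line, so the sum above is $54$ and $t_4=4$, a contradiction. Hence $n_H=5$ for all $H\in\cA$, and $t_4=5$.

By \eqref{line}, no three quadruple points are collinear, so the lines joining them are ten lines of $\cA$. The eleventh line contains no quadruple point, so its five points are triple. When it is sent to infinity, the other ten lines fall into five parallel pairs.

\subsection{Coordinates}
Call the quadruple points $P_0,\ldots,P_4$. Each of them lies on lines of four different pairs, so exactly one pair avoids it. Let $P_1P_4\parallel P_2P_3$ be the pair avoiding $P_0$. After interchanging $P_2$ and $P_3$ if necessary, $P_0P_1\parallel P_2P_4$. This is the pair avoiding $P_3$, so $P_0P_4$ is parallel to $P_1P_3$ rather than to $P_1P_2$. Likewise $P_1P_2$ is parallel to $P_0P_3$ rather than to $P_3P_4$.

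Put $P_0=(0,0)$, $P_1=(1,0)$ and $P_4=(0,1)$. The first three relations give $P_2=(s,1)$ and $P_3=(1,s)$, and the fourth gives $s(s-1)=1$. The vertices of a regular pentagon satisfy the four relations with $s>0$ when numbered along the boundary, and with $s<0$ when numbered along the pentagram. So both roots $s=(1\pm\sqrt5)/2$ give affine images of this vertex set. This proves Proposition \ref{pen}.

\section{Adding a line to a member of $\cS$}\label{Add}

By Propositions \ref{mono} and \ref{pen}, $\cS$ consists of the arrangements (i), (ii) and (iii), and $n_H=a$ for each of their lines.

\begin{lem}\label{exchange}
Let $\cA\in\cS$ have type $(a,b)$.

{\rm(1)} There is a line $L\notin\cA$ with $n_L=a+1$.

{\rm(2)} For every such $L$ there is $H\in\cA$ such that $\cA'=(\cA\setminus\{H\})\cup\{L\}$ is free of type $(a,b)$ and does not belong to $\cS$.
\end{lem}

\begin{proof}
(1) For $\cM_m$ take $z=0$. It passes through two coordinate points and meets the remaining $m$ lines separately. For the pentagon take an axis of symmetry. It passes through a vertex and two double points, and meets the remaining three lines separately.

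(2) By \eqref{addchi}, $\cB=\cA\cup\{L\}$ has type $(a,b+1)$. Say that $L$ crosses $H\in\cA$ {\it simply} if $L\cap H$ is not a point of $\cA$. In that case $n_{\cB,H}=a+1$, so $\cA'=\cB\setminus\{H\}$ is free of type $(a,b)$ by Theorem \ref{ad} and \eqref{addchi}. If $\cA'$ were in $\cS$, it would be projectively equivalent to $\cA$. We choose $H$ so that it is not.

Let $\cA=\cM_m$. It has no double points and $3m<3n_L$, so $L$ crosses some $H$ simply. The triple points of $\cA$ on $H$ become double points of $\cA'$.

Let $\cA$ be pentagonal. As $11<2n_L$, there is a simple crossing. If the only one is with the line at infinity, then $L$ meets the other ten lines in five double points. This would divide the five sides into pairs, which is absurd. So $L$ crosses a side or a diagonal $H$ simply. The two vertices on $H$ are triple points of $\cA'$. Moreover $L$ contains at most one triple point of $\cA$, since these all lie at infinity. Hence $\cA'$ has at most $3+1$ quadruple points, while $\cA$ has five.
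\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} {\rm(1)}]
We show by induction on $\ell$ that a free arrangement $\cB\notin\cS$ whose smaller root of $\chi_0$ is at most $5$ is inductively free. This is clear for $\ell=1$. For $\ell\geq2$, Theorem \ref{ad} gives $L\in\cB$ such that $\cA=\cB\setminus\{L\}$ is free. By \eqref{addchi}, its type $(a,b)$ has $a\leq5$. If $\cA\notin\cS$, we are done by induction. Let $\cA\in\cS$. Then $n_L=a+1$, because the only alternative in Theorem \ref{ad} (1) is $(a,b)=(5,6)$ with $n_L=7$, and then $\cB$ would have type $(6,6)$. By Lemma \ref{exchange} (2) and induction, some $\cB\setminus\{H\}$ is inductively free. Hence so is $\cB$.

Now let $\cA\in\cS$, and take $L$ as in Lemma \ref{exchange} (1). Both $\cA$ and $\cB=\cA\cup\{L\}$ are free by Theorem \ref{ad}. As $\cB$ has type $(a,b+1)$ and $n_{\cB,L}>a$, it is not in $\cS$, so it is inductively free. Thus $\cA$ is recursively free. It is not inductively free, because no deletion from it is free. The remaining assertions were proved in \S\ref{S9} and \S\ref{S11}.
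\end{proof}

Corollary \ref{Terao} follows. Indeed, inductive freeness depends only on the lattice by Theorem \ref{ad} (1), and the three exceptions are determined by their lattices.

\section{The example with $13$ lines}\label{13}

\subsection{The points of $\cA$}
Let $\cA$ be the arrangement of Theorem \ref{Main} (2). It consists of the three {\it sides} of the coordinate triangle, the line $H_0\colon x+y+z=0$, and nine {\it inner lines}. Away from the sides we use the coordinates
$$(u,v,w)=(x/y,\ y/z,\ z/x),\qquad uvw=1.$$
For each $r\in R$, the inner lines $u=r$, $v=r$, $w=r$ form a triangle $\Delta_r$. The cyclic permutation $\rho$ of $x,y,z$ preserves $\cA$ and permutes $u,v,w$ cyclically.

The product of the three elements of $R$ is $1$, and $r^{-2}\notin R$ for $r\in R$. So the points of $\cA$ are the following.
\begin{itemize}
\item The three coordinate points, of multiplicity $5$.
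\item Six {\it Pappus points}, at which $(u,v,w)$ is a permutation of $R$. The even permutations give the $\rho$-orbit of $(3:7:-10)$. These three points lie on $H_0$ and are quadruple. The other three are triple.
\item Nine {\it inner double points}, the vertices of the triangles $\Delta_r$.
\item Twelve {\it side double points} $(r:1:0)$, $(0:r:1)$, $(1:0:r)$, where $r\in R\cup\{-1\}$.
\end{itemize}
Thus $n_H=6$ for every $H\in\cA$. Also $\mu_\cA=48$, so $\cA$ has type $(6,6)$. By Theorem \ref{ad} (1), it suffices to prove that $\cA$ is free and that $n_L\geq8$ for all lines $L\notin\cA$. For then no arrangement differing from $\cA$ by one line is free.

\subsection{$\cA$ is free}\label{13free}
Put $f(x,y)=\prod_{r\in R}(x-ry)$ and $F_1=f(y,z)$, $F_2=f(z,x)$, $F_3=f(x,y)$. Let $E$ be the module of $\theta\in D(\cA\setminus\{H_0\})$ with $\theta(z)=0$. Its elements are the derivations $g_1x\partial_x+g_2y\partial_y$ with
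$$g_2=h_1F_1,\qquad g_1=-h_2F_2,\qquad g_1-g_2=h_3F_3$$
for some $h_i\in S$. So the part $E_d$ of degree $d$ is identified with the space of solutions of
$$h_1F_1+h_2F_2+h_3F_3=0,\qquad h_i\in S_{d-4}.$$

We claim that $E_d=0$ for $d\leq5$. At the three points $(1:r^2:r)$, $r\in R$, the forms $F_1$ and $F_2$ vanish and $F_3$ does not. So $h_3$ vanishes there. These points are not collinear and $\deg h_3\leq1$, so $h_3=0$. By symmetry $h_1=h_2=0$.

Next, $\dim E_6\geq3$. Indeed, the triples of quadrics form a space of dimension $18$. The sum $\sum h_iF_i$ lies in the space of quintics through the six Pappus points, which has dimension $21-6=15$.

Tangency to $H_0$ is at most one linear condition on $E_6$. To see this, put $\alpha=x+y+z$, and let $P$ be a quadruple point. Write the inner lines through $P$ as $\beta_1$, $\beta_2$ and $\beta_3=\beta_1+\beta_2$, and write $\alpha=c_1\beta_1+c_2\beta_2$. For $\theta\in E_6$ let $\theta(\beta_i)=k_i\beta_i$. Then $(k_1-k_3)\beta_1+(k_2-k_3)\beta_2=0$, so $k_1-k_2$ vanishes at $P$. Hence
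$$\theta(\alpha)-k_1\alpha=c_2(k_2-k_1)\beta_2$$
vanishes to order two at $P$. (This is a special case of Terao's argument for the addition theorem \cite{T}.) The restriction of $\theta(\alpha)$ to $H_0$ is therefore a binary sextic with three prescribed double zeros, and such sextics form a space of dimension one.

So there are $\theta_1,\theta_2\in E_6\cap D(\cA)$ which are independent over $\bC$. If they were dependent over $S$, then $\theta_i=p_i\eta$ for a derivation $\eta$ and coprime forms $p_1,p_2$ of positive degree. Coprimality gives $\eta\in E$, contrary to the claim above. Since $\theta_E(z)\neq0$, the derivations $\theta_E,\theta_1,\theta_2$ are $S$-independent. By Theorem \ref{saito}, $\cA$ is free with exponents $(1,6,6)$.

\subsection{$\cA$ is not recursively free}
Let $L\notin\cA$. We have $n_L=13-e$, where $e=\sum_{P\in L}(m_P-1)$, so we must show that $e\leq5$. We often use that $L$ cannot contain two points of a line of $\cA$.

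\begin{step}
If $L$ contains a coordinate point, then $e\leq5$.
\end{step}
By symmetry let it be $P=(0:0:1)$. The set $N(P)$ consists of the three double points with $v=w=r$, and of $(-1:1:0)$. The values of $x/y$ at these points are $r^{-2}$ $(r\in R)$ and $-1$. They are distinct, so $L$ contains at most one of the points, and $e\leq4+1$.

\medskip
From now on $L$ contains no coordinate point. It meets the sides at $(U:1:0)$, $(0:V:1)$ and $(1:0:W)$. Then $UVW=-1$, and $L$ has the equation
\begin{equation}\label{eqL}
u/U+V/v=1.
\end{equation}
If $U=V=-1$, then $L=H_0$, so this case does not occur.

\begin{step}
If $L$ contains no Pappus point, then $e\leq5$.
\end{step}
The line $L$ contains at most one vertex of each $\Delta_r$. Suppose that it contains three side double points, so that $U,V,W\in R\cup\{-1\}$. The primes $3$, $5$ and $7$ cancel in $UVW$ only if $U=V=W=-1$ or $\{U,V,W\}=R$. The first is excluded, and the second gives $UVW=1$. Hence $e\leq3+2$.

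\begin{step}
If $L$ contains a Pappus point $(u,v,w)=(r,s,t)$, then it contains at most one side double point.
\end{step}
Otherwise we may assume, using $\rho$, that $U,V\in R\cup\{-1\}$. By \eqref{eqL} we have $r/U+V/s=1$. Neither term is $0$, so neither is $1$. Each term is therefore a quotient of two distinct elements of $R$, that is, one of
$$-\tfrac{30}{49},\quad-\tfrac{49}{30},\quad\tfrac{21}{100},\quad\tfrac{100}{21},\quad-\tfrac{70}{9},\quad-\tfrac{9}{70},$$
unless the corresponding $U$ or $V$ is $-1$, in which case its denominator is $3$, $7$ or $10$. Two rational numbers with sum $1$ have the same denominator. So if one term is in the list, the other is equal to it, and both are $1/2$, which is false. Hence $U=V=-1$, a contradiction.

\begin{step}
If $L$ contains a Pappus point $(r,s,t)$, then it contains at most one inner double point.
\end{step}
The only inner double points not joined to $(r,s,t)$ are given by $v=w=r$, by $u=w=s$, and by $u=v=t$. If $L$ contains two of them, we may assume, using $\rho$, that these are the first two. In the affine coordinates $(u,1/v)$, the points $(r,s^{-1})$, $(r^{-2},r^{-1})$ and $(s,s^2)$ are then collinear. This means that
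$$1-s^3+r^3s^3+rs^2-2r^2s=0.$$
Let $p$ be the odd prime dividing the denominator of $r$. The $p$-adic valuation of $r$ is $-1$, and that of $s$ is $0$ or $1$. The valuations of the five terms are accordingly $(0,0,-3,-1,-2)$ or $(0,3,0,1,-1)$. In either case the minimum occurs only once, so the sum is not zero.

\begin{step}
If $L$ contains a Pappus point, then $e\leq5$.
\end{step}
If it contains only one, then $e\leq3+1+1$ by Steps 3 and 4. Suppose that it contains more. Two quadruple points are joined by $H_0$. A quadruple and a triple point differ by a transposition, so they are joined by an inner line. Hence all Pappus points on $L$ are triple. There are not three of them, since $L$ would then be a real line invariant under $\rho$, and the only such line is $H_0$. So there are exactly two. They lie on two different sides of each $\Delta_r$, and these two sides contain all its vertices. Thus $L$ contains no inner double point, and $e\leq2+2+1$ by Step 3.

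\medskip
This completes the proof of Theorem \ref{Main} (2).

\end{document}
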